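\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\calclayout

\begin{document}

\title[Torus charts in families of Fano varieties]{Torus charts in families of klt Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Moraga proved that the cluster type fibers of a family of $\qq$-factorial terminal Fano varieties form a constructible set. We give a short proof that applies to all klt Fano varieties. The homogeneous coordinates of a torus chart on one fiber extend to the family, and a dimension count shows that the extensions define a torus chart on the generic fiber. The minimal model program is not used: the deepest inputs are resolution of singularities and Kawamata--Viehweg vanishing. We also deduce the constructibility of the toric locus directly from Chevalley's theorem.
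\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a family $\cX\to T$ of complex projective varieties, one may ask which properties of the fibers cut out constructible subsets of $T$. Rationality does not \cite{HPT18}. Ji and Moraga \cite{JM24} showed that two stronger properties behave better. The first is that of being toric.

\begin{theorem}\label{thm:toric}
Let $\cX\to T$ be a family of normal projective varieties over $\cc$, for instance of Fano varieties. Then
\[
T_{\rm toric}=\{\text{closed } t\in T\mid \cX_t \text{ is toric}\}
\]
is constructible.
\end{theorem}

This is proved in \cite[Theorem 1.1]{JM24} for Fano varieties, using the complexity of log pairs. A proof without the Fano assumption, suggested by Koll\'ar and Totaro, uses automorphism group schemes and functorial resolution \cite[Theorem 3.4]{JM24}. We observe that Chevalley's theorem is enough.

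The second property lies deeper and is our main subject. A variety is of \defi{cluster type} if it contains an open torus, up to a subset of codimension two in the torus, whose invariant volume form has no zeros on the variety. The notion is due to Enwright, Figueroa, and Moraga \cite{EFM24}; see Definition~\ref{def:cluster} and the survey \cite{Mor26}.

\begin{theorem}\label{thm:cluster}
Let $\cX\to T$ be a family of klt Fano varieties over $\cc$. Then
\[
T_{\rm cluster}=\{\text{closed } t\in T\mid \cX_t \text{ is of cluster type}\}
\]
is constructible.
\end{theorem}

For $\qq$-factorial terminal fibers this is \cite[Theorem 1.2]{JM24}. The klt case is posed in \cite[Question 6.8]{JM24} and \cite[Problem 9.2]{Mor26}. Recently, Moraga and Oda \cite[Theorem 1.1]{MO26} showed that the cluster type property is constant in families of log Calabi--Yau pairs on terminal Fano threefolds over a smooth base, given constant class groups and a simultaneous $\qq$-factorial dlt modification. We do not reprove that statement.

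The proof in \cite{JM24} starts from one cluster type fiber and extends to the family the divisors that must be contracted to reach a toric pair. This uses dlt modifications, the invariance of class groups, and the invariance of log plurigenera \cite{HMX13}. The divisors are then contracted by a relative minimal model program \cite{BCHM}, whose fibers are controlled by the canonical bundle formula and inversion of adjunction. The resulting fibers are recognized as toric by \cite{BMSZ18}.

We keep three ideas from \cite{JM24}: parametrizing the possible boundaries, blowing up strata in the whole family, and extending sections by writing a divisor in adjoint form (for the last, see also \cite{dFH11}). The change is that we extend the $n+1$ \emph{homogeneous coordinates} of the torus, working on an ordinary log resolution. On the given fiber their section ring is a polynomial ring. By semicontinuity, the section ring of the generic fiber is no larger, so it is the polynomial ring in the extended coordinates. This produces the torus directly. Of the tools in the previous paragraph, only a special case of the invariance of log plurigenera remains, and we prove that case from Kawamata--Viehweg vanishing. No result of \cite{JM24} is used.

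\subsection{Outline}
Section~\ref{sec:prelim} contains the definitions and the extension theorem. Theorem~\ref{thm:toric} is proved in Section~\ref{sec:toric}. In Section~\ref{sec:cluster} we deform torus charts in log smooth families, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:cluster}. Section~\ref{sec:examples} comments on the role of the Fano assumption.

\section{Preliminaries}\label{sec:prelim}

Varieties are integral and, apart from generic fibers, defined over $\cc$. We follow \cite{KM98} for singularities of pairs. An open subset is \defi{big} if its complement has codimension at least two. We write $\Sigma^n=H_0+\dots+H_n$ for the toric boundary of $\pp^n$, and
\[
\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}
\]
for the volume form of $\Gm^n=\pp^n\setminus\Sigma^n$. Being a product of logarithmic differentials, $\Omega$ has at most simple poles on every normal birational model of $\pp^n$.

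\subsection{Families}
A \defi{family} is a flat projective morphism of varieties whose closed fibers are varieties of dimension $n\geq1$. Points of the base $T$ are closed, except for the generic point $\eta$. Subscripts denote restriction to a fiber. Families restrict to families over subvarieties of $T$. By Noetherian induction, it is therefore enough to prove each constructibility statement below over some dense open subset of $T$.

Let $Y\to T$ be a smooth family over a smooth base. A $\qq$-divisor on $Y$ is \defi{snc over $T$} if its support has simple normal crossings and all its strata are smooth over $T$. Blowing up a stratum preserves this property for the total transform and commutes with restriction to fibers. The Stein factorization of a smooth projective morphism is finite \'etale over the base. So, after passing to a connected \'etale neighborhood of a given point of $T$, the components of such a divisor have irreducible fibers.

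\subsection{Cluster type varieties}

\begin{definition}[\cite{EFM24}]\label{def:cluster}
A normal projective variety $X$ is of \defi{cluster type} if there are a log canonical pair $(X,B)$ with $K_X+B\sim_\qq0$ and a crepant birational map $\phi\colon(\pp^n,\Sigma^n)\dashrightarrow(X,B)$ whose exceptional locus contains no divisor of $\Gm^n$.
\end{definition}

We use the reformulation by volume forms, as in \cite[Definition 2.6]{Mor26}.

\begin{definition}
Let $U$ be a smooth $n$-dimensional variety over a field, and let $\omega$ be a nowhere vanishing $n$-form on $U$. A \defi{torus chart} of $(U,\omega)$ is an open embedding of a big open subset of $\Gm^n$ into $U$ under which $\omega$ pulls back to a constant multiple of $\Omega$.
\end{definition}

\begin{lemma}\label{lem:chart}
A normal projective variety $X$ is of cluster type if and only if, for some nonzero $\beta\in H^0(X,-K_X)$, the pair $(X^{\rm sm}\setminus\{\beta=0\},\beta^{-1})$ has a torus chart.
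\end{lemma}

\begin{proof}
Let $\phi\colon\pp^n\dashrightarrow X$ be birational. The log pullback of $\Sigma^n$ to any model over $\pp^n$ is $-\dv\Omega$. Hence $\phi$ is crepant for $(X,B)$ exactly when $B=-\dv_X\Omega$. This divisor is effective exactly when $\beta=\Omega^{-1}$ is a section of $-K_X$. In that case $K_X+B\sim0$, and $(X,B)$ is log canonical because $\Omega$ has only simple poles. The condition on the exceptional locus says that $\phi$ is an open embedding on a big open subset of $\Gm^n$. The image of such an embedding lies in $X^{\rm sm}\setminus B$.
\end{proof}

\subsection{Extension of sections}

\begin{theorem}\label{thm:extension}
Let $f\colon Y\to T$ be a smooth family over a smooth affine variety. Let $\Delta$ be a $\qq$-divisor that is snc over $T$, with coefficients in $[0,1)$. Let $m\geq2$ be an integer with $m\Delta$ integral, let $M$ be an ample divisor, and let
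\[
L\sim m(K_{Y/T}+\Delta)+M.
\]
Then $H^0(Y,L)\to H^0(Y_0,L_0)$ is surjective for every point $0\in T$.
\end{theorem}

This statement is not new. For $M$ very ample, which would suffice below, it follows from \cite[Theorem 1.8(1)]{HMX13}, a result also quoted in \cite{JM24}. A reader who grants it may go on to Section~\ref{sec:toric}. We include a direct proof to show that the minimal model program is not needed here either. The method is Siu's induction \cite{Siu98}, in Kawamata's algebraic form \cite{Kaw99}. It is arranged in one tower as in \cite{Pau07}, with the boundary cut into reduced pieces as in \cite{HM06}.

We use Kawamata--Viehweg vanishing in the following form \cite[Theorem 1-2-3]{KMM87}. Let $V$ be a smooth variety, projective and surjective over an affine variety $T$. If a $\qq$-divisor $\Theta$ is nef and big over $T$ and its fractional part has snc support, then $H^1(V,K_V+\lceil\Theta\rceil)=0$.

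In the next lemma, $Y\to T$ is a smooth family over a smooth affine curve, with $K_T\sim0$ and $Y_0\sim0$. Let $N$ be a divisor on $Y$ and $Z$ an effective divisor on $Y_0$. We say that $(N,Z)$ \defi{lifts} if every section of $N_0$ vanishing on $Z$, with multiplicities, extends to a section of $N$.

\begin{lemma}\label{lem:step}
Suppose that $(N,Z)$ lifts and that $N_0-Z$ is very ample. Let $\Gamma$ be a $\qq$-divisor that is snc over $T$, with coefficients in $[0,1]$. Assume that $S=\lfloor\Gamma\rfloor$ is smooth and that $S_0$ and $Z$ have no common component. If $\lambda\in\qq_{>0}$ and $N'$ is a divisor with $N'-K_Y-\Gamma-\lambda N$ nef over $T$, then $(N',\lceil\lambda Z\rceil)$ lifts.
\end{lemma}

\begin{proof}
Extend a basis of $H^0(Y_0,N_0-Z)$ to sections of $N$, and let $\mathfrak b$ be their base ideal. Then $\mathfrak b\cdot\cO_{Y_0}=\cO_{Y_0}(-Z)$. Take a log resolution $\mu\colon\widetilde Y\to Y$ of $\mathfrak b$ and $\Gamma+Y_0$ that is an isomorphism outside the base locus, and write $\mathfrak b\cdot\cO_{\widetilde Y}=\cO_{\widetilde Y}(-\Phi)$. Let $V$ and $\widetilde S$ be the strict transforms of $Y_0$ and $S$, and let $\nu\colon V\to Y_0$ be the induced morphism. Thus $\Phi|_V=\nu^*Z$.

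The chosen sections generate $\mu^*N-\Phi$ and define a morphism $\widetilde Y\to\pp^r\times T$. They embed $Y_0\setminus Z$, so this morphism is quasi-finite at the points of $Y_0\setminus Z$. Every component of $S$ contains such a point. Hence $\mu^*N-\Phi$ is nef and big over $T$, both on $\widetilde Y$ and on each component of $\widetilde S$. The same then holds for
\[
\Theta=\mu^*(N'-K_Y-\Gamma)-\lambda\Phi
=\mu^*(N'-K_Y-\Gamma-\lambda N)+\lambda(\mu^*N-\Phi).
\]
The fractional part of $\Theta$ shares no component with $V+\widetilde S$ and has simple normal crossings with it, so rounding commutes with restriction to $V$ and to $\widetilde S$. Vanishing on $\widetilde Y$ and on $\widetilde S$, together with the adjunction sequence of $\widetilde S$, gives $H^1(\widetilde Y,K_{\widetilde Y}+\widetilde S+\lceil\Theta\rceil)=0$. Therefore all sections of
\[
K_{\widetilde Y}+V+\widetilde S+\lceil\Theta\rceil=\mu^*(N'+Y_0)+J
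\]
extend from $V$ to $\widetilde Y$, where
\[
J=K_{\widetilde Y/Y}+V-\mu^*Y_0+\widetilde S-\lfloor\mu^*\Gamma+\lambda\Phi\rfloor .
\]
The divisor $J$ does not contain $V$, and $\mu_*J\leq0$. By adjunction,
\[
J|_V=\widetilde S|_V+\lceil K_{V/Y_0}-\nu^*\Gamma_0-\lambda\nu^*Z\rceil\geq-\nu^*\lceil\lambda Z\rceil .
\]
The inequality holds because $(Y_0,\Gamma_0)$ is plt and $\widetilde S|_V$ contains the strict transform of $S_0$.

So a section of $N'_0$ vanishing on $\lceil\lambda Z\rceil$ pulls back to $V$ and extends to a section of $\mu^*(N'+Y_0)+J$. Since $\mu_*J\leq0$, the extension descends to a section of $N'+Y_0\sim N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
\emph{Step 1: Reductions.}
It suffices to treat the case where $T$ is a curve. Indeed, apply that case to the normalization of a curve joining $0$ to a point where $h^0(Y_t,L_t)$ is minimal. Then $h^0(Y_0,L_0)$ is minimal as well, so $h^0(Y_t,L_t)$ is constant near $0$, and Grauert's theorem gives the claim. By flat base change, we may pass to affine \'etale neighborhoods of $0$ at any time. In particular, we may assume that $K_T\sim0$ and $Y_0\sim0$.

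Next we separate the components of $\Delta$. Among the pairs of components that meet, choose one whose coefficients $a,a'$ have the largest sum. Blow up their intersection, give the exceptional divisor the coefficient $\max\{a+a'-1,0\}$, and pull back $M$. This replaces $L$ by its pullback plus an effective exceptional divisor, so the sections on $Y$ and on $Y_0$ do not change. The new coefficient is smaller than both $a$ and $a'$, so every new meeting pair has sum less than $a+a'$. All sums lie in $\frac1m\mathbb Z_{>0}$, so the process stops. Now $\Delta$ has smooth support and $M$ is nef. Moreover,
\[
G=cM-E
\]
is ample for some integer $c>0$ and some effective exceptional divisor $E$, and $\Delta+E$ is snc over $T$.

Let $\sigma\neq 0$ be a section of $L_0$, with divisor $Z$. We may assume that the components of $\Delta$ have irreducible fibers. If $S$ is one of them and $S_0\leq Z$, replace $(\Delta,L,Z)$ by $(\Delta-\frac1mS,\,L-S,\,Z-S_0)$. After finitely many such replacements, $\Delta_0$ and $Z$ have no common component. It remains to show that $(L,Z)$ lifts.

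\emph{Step 2: The tower.}
Write $m\Delta=S^1+\dots+S^m$, where $S^j$ is the smooth, possibly zero, sum of the components with coefficient at least $j/m$. Put
\[
P^j=\sum_{i=1}^j(K_Y+S^i)\quad(0\leq j<m),\qquad P^m=L.
\]
Each $P^j-P^{j-1}-K_Y-S^j$ is linearly equivalent to $0$ or $M$, hence nef. Multiplying $c$ and $E$ by a large integer, we may assume that every $G+P^j$ is very ample on $Y_0$ and, by Serre vanishing, that $(G,0)$ lifts.

We claim that $(kL+G,kZ)$ lifts for all $k\geq0$. Assume this for some $k$. Since $L_0\sim Z$, Lemma~\ref{lem:step} with $\lambda=1$ and $\Gamma=S^j$ shows successively, for $j=1,\dots,m$, that $(kL+G+P^j,kZ)$ lifts. The case $j=m$ implies the claim for $k+1$.

\emph{Step 3: Removing $G$.}
Let $k\gg0$, and put $\lambda=\frac{m-1}{mk}$ and $\Gamma=\Delta+\lambda E$. Then $\lfloor\Gamma\rfloor=0$, and
\[
L-K_Y-\Gamma-\lambda(kL+G)\sim_\qq\Big(\frac1m-\lambda c\Big)M
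\]
is nef. By Lemma~\ref{lem:step}, $(L,\lceil\frac{m-1}{m}Z\rceil)$ lifts. Hence $(L,Z)$ lifts.
\end{proof}

\section{Toric varieties in families}\label{sec:toric}

In this section we prove Theorem~\ref{thm:toric}. The idea of testing all linear changes of coordinates at once is taken from the work of Katth\"an, Micha{\l}ek, and Miller on binomial ideals \cite{KMM19}.

\begin{lemma}\label{lem:toric}
Let $X\subset\pp^N$ be a normal projective variety embedded by a complete linear system. Then $X$ is toric if and only if $gX\cap\Gm^N$ is a subgroup of $\Gm^N$ for some $g\in{\rm PGL}_{N+1}$.
\end{lemma}

\begin{proof}
If $X$ is toric, then $H^0(X,\cO_X(1))$ has a basis of characters \cite[Theorem 4.2.1 and Proposition 4.3.3]{CLS11}. In these coordinates, the torus of $X$ maps homomorphically onto a closed subgroup of $\Gm^N$. This subgroup is dense in $X$, so it equals $X\cap\Gm^N$. Conversely, if $gX\cap\Gm^N$ is a subgroup, then it is closed and irreducible, hence a torus. It is open and dense in $gX$, and its action on $\pp^N$ preserves its closure $gX$.
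\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
After shrinking $T$, we may embed $\cX$ in $\pp^N\times T$ so that each fiber is embedded by a complete linear system. The set $g\cX_t\cap\Gm^N$ is a subgroup if and only if it contains $1$ and has no points $x,y$ with $xy^{-1}\notin g\cX_t$. By Chevalley's theorem, the pairs $(t,g)$ with this property form a constructible set, and the image of that set in $T$ is constructible. By Lemma~\ref{lem:toric}, this image is $T_{\rm toric}$.
\end{proof}

\section{Torus charts in log smooth families}\label{sec:cluster}

In this section we show that a torus chart on a single fiber gives torus charts on the general fibers.

\begin{theorem}\label{thm:charts}
Let $Y\to T$ be a smooth family over a smooth variety, let $\partial Y$ be a reduced divisor that is snc over $T$, and let $\omega$ be a nowhere vanishing relative $n$-form on $U=Y\setminus\partial Y$. Assume that:
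\begin{enumerate}
\item there is a relatively ample divisor $A$, supported on $\partial Y$, with positive coefficient along every pole of $\omega$; and
\item $(U_0,\omega_0)$ has a torus chart for some $0\in T$.
\end{enumerate}
Then $(U_t,\omega_t)$ has a torus chart for every $t$ in a dense open subset of $T$.
\end{theorem}

Write $\partial Y=D+F$, where $D$ is the sum of the components along which $\omega$ has a pole, and put $W=Y\setminus F$. The divisor $\dv\omega$ is supported on $\partial Y$ and restricts to $\dv\omega_0$. By (2), its poles are simple. Thus
\begin{equation}\label{eq:div}
\dv\omega+D\ \text{ is effective and supported on } F.
\end{equation}
The proof uses two lemmas. The first extends sections of any line bundle, at the cost of poles along $F$. The second recognizes projective space from a section ring.

\begin{lemma}\label{lem:lift}
In the setting of Theorem~\ref{thm:charts}, assume that $T$ is affine. For every divisor $N$ on $Y$ and every $\sigma\in H^0(Y_0,N_0)$, the section $\sigma|_{W_0}$ extends to an element of $H^0(W,N)$.
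\end{lemma}

\begin{proof}
Choose $k>0$ such that $M=N+kA$ is ample. For an integer $m\gg0$, write
\[
-\dv\omega-\tfrac km A=\Delta-R,
\]
where $\Delta$ and $R$ are effective and have no common component. By (1) and \eqref{eq:div}, the coefficients of $\Delta$ are less than one and $R$ is supported on $F$. Since $K_{Y/T}\sim\dv\omega$, we have
\[
N+mR\sim m(K_{Y/T}+\Delta)+M.
\]
By Theorem~\ref{thm:extension}, $\sigma$ extends as a section of $N+mR$.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $V$ be a smooth variety of dimension $n\geq1$ over a field $\kk$, not necessarily proper, and let $s_0,\dots,s_n$ be sections of a divisor $L$. Suppose that $\psi=[s_0:\dots:s_n]\colon V\dashrightarrow\pp^n_\kk$ is dominant and that, for all $d\geq0$, every section of $dL$ is a form of degree $d$ in the $s_i$. Then $\psi$ is birational, and $\psi^{-1}$ is an open embedding on a big open subset of $\pp^n_\kk$.
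\end{lemma}

\begin{proof}
Since $\psi$ is generically finite, any $h\in\kk(V)$ satisfies an equation $a_0(s)h^r+\dots+a_r(s)=0$, where the $a_j$ are forms of one degree $d$ and $a_0\neq0$. The rational section $a_0(s)h$ of $dL$ is locally integral over $\cO_V$, hence regular. So it is a form in the $s_i$, and $h$ is a ratio of forms. Thus $\psi$ is birational.

Let $q$ be an irreducible form. Suppose that on each component of the divisor $\{q(s)=0\}\subset V$ some form prime to $q$ vanishes. Multiplying large powers of such forms, we find a form $p$ prime to $q$, with $\deg p\geq\deg q$, such that $p(s)/q(s)$ is regular on $V$. (If the divisor is empty, any such $p$ will do.) This quotient is then a form in the $s_i$, which is absurd.

Hence there is a prime divisor $E\subset V$ such that the forms vanishing on $E$ are exactly the multiples of $q$. Then $\psi$ is defined at the generic point of $E$ and sends it to the generic point of $\{q=0\}$. The two local rings are discrete valuation rings of the same field, and one dominates the other, so they are equal. Therefore $\psi^{-1}$ is a local isomorphism at every point of codimension one of $\pp^n_\kk$.
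\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
\'Etale morphisms are open, so we may replace $T$ by a connected affine \'etale neighborhood of $0$ whenever convenient. The given chart identifies the function fields of $Y_0$ and $\pp^n$.

\emph{Step 1: Extracting the coordinate hyperplanes.}
By \eqref{eq:div}, $\omega_0$ is a regular section of $K_{Y_0}+D_0$. It has a pole along $H_i$, so $H_i$ is a log canonical place of the snc pair $(Y_0,D_0)$. The center of $H_i$ is therefore a stratum of $D_0$. If the center is not a divisor, let $\mu$ be the blow-up of the corresponding stratum of $D$, with exceptional divisor $E$. This does not change $U$. The stratum is not contained in $F$, so $E$ has positive coefficient in $\mu^*A$. Hence $c\mu^*A-E$ satisfies (1) for $c\gg0$.

Repeatedly blowing up the center of a divisorial valuation makes that center a divisor after finitely many steps \cite[Lemma 2.45]{KM98}. So we may assume that $H_i$ is the birational transform of $D^i_0$, where $D^0,\dots,D^n$ are components of $D$ with irreducible fibers. All other prime divisors of $\pp^n$ appear on $U_0$, by the definition of a chart. Thus a big open subset $P\subset\pp^n$ is identified with an open subset of $W_0$.

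\emph{Step 2: Extending the coordinates.}
The map $Y_0\dashrightarrow\pp^n$ is given by sections $x_0,\dots,x_n$ of a divisor $L_0$ that have no common zero in codimension one. We have $\cO(L_0)|_P\cong\cO_P(1)$, and $x_i$ vanishes on $D^i_0$.

Since $Y_0$ is smooth and rational, $H^2(Y_0,\cO_{Y_0})=0$. So the Picard scheme of $Y/T$ is smooth over a neighborhood of $0$ \cite[Proposition 9.5.19]{Kle05}, and over an \'etale neighborhood of $0$ the class of $L_0$ extends to a divisor $L$ on $Y$. Lemma~\ref{lem:lift}, applied to each $L-D^i$, gives sections
\[
s_0,\dots,s_n\in H^0(W,L)
\]
such that $s_i$ restricts to $x_i$ on $W_0$ and vanishes on $D^i\cap W$. They define a map $\psi\colon W\dashrightarrow\pp^n\times T$ over $T$. On $P$ it restricts to the inclusion, so $\psi$ is \'etale at the points of $P$. In particular, $\psi$ is dominant, and it is \'etale at the generic point of each $D^i$.

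\emph{Step 3: Counting sections.}
Let $\kk=\cc(T)$. Since $P$ is disjoint from $F_0$, semicontinuity gives
\[
h^0(Y_\eta,dL_\eta+jF_\eta)\leq h^0(Y_0,dL_0+jF_0)\leq h^0(P,\cO_P(d))=\binom{n+d}{n}
\]
for all $d,j\geq0$. Taking the union over $j$, we get $\dim_\kk H^0(W_\eta,dL_\eta)\leq\binom{n+d}{n}$. The monomials of degree $d$ in the $s_i$ are linearly independent over $\kk$, because $\psi$ is dominant. So they form a basis. By Lemma~\ref{lem:ring}, $\psi_\eta$ is birational, and its inverse embeds a big open subset of $\pp^n_\kk$ into $W_\eta$.

\emph{Step 4: Identifying the volume form.}
Regard $\omega_\eta$ as a rational form on $\pp^n_\kk$. It has no zeros, because it has none on $W_\eta$. It has a pole along each $H_i$, because $\psi_\eta$ maps $D^i_\eta$ birationally onto $H_i$. Hence the rational function $\omega_\eta/\Omega$ has no zeros on $\pp^n_\kk$, so it is a constant $u\in\kk^*$. In particular, the embedded big open subset of the torus avoids $D_\eta$, and we obtain a torus chart of $(U_\eta,\omega_\eta)$.

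Over a dense open subset of $T$, the function $u$ is a unit and the chart spreads out to an open embedding $(\Gm^n\times T)\setminus Z\hookrightarrow U$, where the fibers of $Z$ have codimension at least two. Its fibers are the required charts.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

To deduce Theorem~\ref{thm:cluster}, we first fix an anticanonical section and then let it vary.

\begin{proposition}\label{prop:pairs}
Let $\cX\to T$ be a family of klt Fano varieties, with relative smooth locus $\cX^\circ$. Let $\beta$ be a section of $(\Omega^n_{\cX^\circ/T})^{-1}$ that is nonzero on every fiber. Put $U=\cX^\circ\setminus\{\beta=0\}$ and $\omega=\beta^{-1}$. Then the set of $t\in T$ for which $(U_t,\omega_t)$ has a torus chart is constructible.
\end{proposition}

\begin{proof}
The generic fiber $X=\cX_\eta$ is a geometrically integral klt Fano variety. To see this, descend the family to a countable algebraically closed subfield of $\cc$, and choose $t\in T(\cc)$ over the generic point of the descended base. Then $X$ and $\cX_t$ arise from the same scheme by field extensions, and in characteristic zero these do not affect the properties in question.

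Let $B\sim-K_X$ be the divisor of $\beta_\eta$; it is effective, $\qq$-Cartier, and ample. By blow-ups with centers outside $U_\eta$, construct a resolution $\pi\colon Y_\eta\to X$ such that $\partial Y_\eta=Y_\eta\setminus U_\eta$ is an snc divisor. There is a $\pi$-ample divisor $A'$ supported on $\partial Y_\eta$. We have
\[
\dv\omega_\eta=K_{Y_\eta/X}-\pi^*B,
\]
and the coefficients of $K_{Y_\eta/X}$ are greater than $-1$ because $X$ is klt. Hence every pole of $\omega_\eta$ has positive coefficient in $\pi^*B$. For $c$ large and divisible, $A_\eta=c\pi^*B+A'$ is therefore ample, supported on $\partial Y_\eta$, and positive along every pole.

After shrinking $T$, these data spread out to a smooth family $Y\to T$ over a smooth base, with $\partial Y$ snc over $T$ and $Y\setminus\partial Y=U$, satisfying condition (1) of Theorem~\ref{thm:charts}. Now either no fiber has a torus chart or, by that theorem, all fibers over a dense open subset have one. Noetherian induction finishes the proof.
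\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $\mathcal A=\mathcal{H}om(\Omega^n_{\cX/T},\cO_\cX)$. By generic flatness and generic base change, we may shrink $T$ so that $\mathcal A|_{\cX_t}=\cO_{\cX_t}(-K_{\cX_t})$ for all $t$, and so that the direct image of $\mathcal A$ is a vector bundle with fibers $H^0(\cX_t,-K_{\cX_t})$. If this bundle is zero, then $T_{\rm cluster}$ is empty by Lemma~\ref{lem:chart}.

Otherwise, let $T'$ be the complement of the zero section in its total space. The family $\cX\times_TT'\to T'$ carries a tautological section $\beta$ as in Proposition~\ref{prop:pairs}. So the points of $T'$ that admit a torus chart form a constructible set. By Lemma~\ref{lem:chart}, the image of this set in $T$ is $T_{\rm cluster}$, which is therefore constructible by Chevalley's theorem.
\end{proof}

\section{Examples and questions}\label{sec:examples}

The klt Fano assumption served only to produce the divisor $A$, and $A$ was needed only for Lemma~\ref{lem:lift}. That lemma fails if $A$ is merely nef and big.

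\begin{example}
Let $Y\to T$ be a degeneration of $\pp^1\times\pp^1$ to $Y_0=\mathbb F_2$ over a curve. Near $0$ there is a relative $2$-form $\omega$ with $\dv\omega=-D$, where $D$ is smooth over $T$. Then \eqref{eq:div} holds with $F=0$, and $A=D$ is nef and big over $T$. \'Etale locally on $T$, the class of the negative section of $\mathbb F_2$ extends to a divisor $N$. On the other fibers $N$ has bidegree $\pm(1,-1)$, so the nonzero section of $N_0$ does not extend.
\end{example}

The proof of Theorem~\ref{thm:charts} only needs to extend the sections $x_i$, and these span a big and movable linear system, unlike the section in the example. This suggests the following question.

\begin{question}
Is $T_{\rm cluster}$ constructible for every family of normal projective varieties?
\end{question}

\end{document}
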